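\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\qt}{q_{\mathrm T}}
\newcommand{\Prad}{\Phi_{\mathrm{rad}}}
\newcommand{\ord}[1]{\mathcal{O}(#1)}
\newcommand{\POWHEG}{\textsc{Powheg}}
\newcommand{\MINNLO}{\textsc{MiNNLO}$_{\rm PS}$}

\title{\textbf{Amplitude-assisted polarisation extraction\\ at NNLO+PS accuracy}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Amplitude-assisted polarisation taggers are trained on unpolarised events labelled with the fraction of each polarisation state, and they can be no more accurate than these labels.
The labels used so far with matched simulations omit terms of relative order $\alpha_{\rm s}$.
We construct labels for the events of an unpolarised \MINNLO{} generator which reproduce polarised cross sections through next-to-next-to-leading order in QCD, for every infrared-safe observable.
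The polarisation enters only through finite ratios of squared amplitudes at tree level, one loop and two loops.
No polarised subtraction term, phase-space integral or Sudakov form factor is needed, and there is no slicing parameter.
The construction covers all polarisation states and their interferences in leptonic di-boson production.
The results are analytic, and no numerical study is presented.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The longitudinal modes of the W and Z bosons exist because the electroweak (EW) symmetry is broken, so their production rates test how this breaking takes place.
ATLAS and CMS have begun to measure joint polarisation states of boson pairs~\cite{exp}.
Since the bosons are seen only through their decay products, each measurement rests on a simulation of the polarised signals.

For di-boson production these signals are known at fixed order up to next-to-next-to-leading order (NNLO) in QCD~\cite{polNNLO}.
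At next-to-leading order (NLO) they have been matched to parton showers (PS)~\cite{PZ} and automated~\cite{MG7}.
The unpolarised processes are one order ahead, as they can be generated at NNLO+PS accuracy with the \MINNLO{} method~\cite{MiNNLO,MiNNLO2,MiNNLOVV}.

A second strategy attaches the polarisation information to unpolarised events.
At leading order (LO), the ratio of polarised and unpolarised squared amplitudes is an exact event weight~\cite{Maina}.
It was proposed in Ref.~\cite{Grossi} to regress this ratio on the visible momenta and to use the result as a tagger.
Bachmann and Hoppe~\cite{BH} have since shown that the regressed ratios, interferences included, are sufficient statistics for constant rescalings of the polarised amplitudes.
Networks have also been used to learn spin-density matrices as functions of the production kinematics~\cite{tomo}.

Beyond LO, two labels are in use.
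\textsc{Sherpa} assigns to each event a tree-level ratio, which neglects the polarisation dependence of the virtual corrections~\cite{Sherpa}; this is the label of Ref.~\cite{BH}.
Cruz-Martinez, Linder, Pellen, Pelliccioli and Re~\cite{CLPPR} use the ratio of the \POWHEG{} $\bar B$ functions.
This includes the virtual corrections, but leaves the resolved emission unpolarised.
For ZZ production they find that the fiducial cross section of the mixed states is $7\%$ below the direct simulation, and that the doubly longitudinal signal deviates at large lepton transverse momentum.
They also point out that no generator of polarised events is available for an extension beyond NLO.

In this work we remove the approximation and go one order higher.
We give a label that is accurate through NLO for \POWHEG{} events, Eq.~\eqref{eq:rNLO}, and a label that is accurate through NNLO for \MINNLO{} events, Eq.~\eqref{eq:rNNLO}.
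The latter is our main result.
It lowers the error of the label from order $\alpha_{\rm s}$ to order $\alpha_{\rm s}^3$, and it yields polarised NNLO+PS predictions without a polarised generator.
To our knowledge, no label of this accuracy has been given before.

Several ingredients have precedents.
Real-emission ratios are the standard way to restore spin correlations in matched samples~\cite{FLMW}, and they are the first term of our label.
NLO-accurate reweighting is possible if Born, virtual, real and counterterm weights are rescaled separately~\cite{Mattelaer}, and Sudakov factors can be reweighted through the history of the veto algorithm~\cite{veto}.
Our labels require neither.
The splitting of an observable into its Born projection and a remainder, which we use in the derivation, comes from the NNLO+PS literature~\cite{NNLOPS,MiNNLO}.

The article is organised as follows.
In Section~\ref{sec:strategy} the labels are constructed and their accuracy is derived.
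Section~\ref{sec:ml} carries this accuracy over to the regression.
In Section~\ref{sec:results} we compare with the earlier labels and state the limits of the method, and we conclude in Section~\ref{sec:conclusion}.
Appendix~\ref{app:limits} treats the limits in which all partons are unresolved.

\section{Polarisation labels and QCD higher-order corrections}\label{sec:strategy}

\subsection{General idea}\label{sec:idea}

We consider
\begin{equation}
{\rm pp}\to{\rm ZZ}+X\to{\rm e^+e^-}\mu^+\mu^-+X\,.
\end{equation}
We only use that a colour singlet is produced at LO by the annihilation of massless quarks, without quark mixing.
The results therefore hold equally for leptonic WZ production and for $\rm W^+W^-$ production in the four-flavour scheme.
The loop-induced gluon-fusion channel is generated as a separate sample.
It starts at NNLO, so that its lowest-order ratio (see e.g.\ Ref.~\cite{loopind}) is sufficient, and we leave it aside.

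Polarised amplitudes $\mathcal M_\lambda$, with $\lambda={\rm LL},{\rm LT},\dots$, are defined in the double-pole approximation (DPA)~\cite{BMP,DP}.
The on-shell projection acts on the leptons alone and preserves their total momentum.
The polarisation vectors are continuous functions of the lepton momenta.
As far as QCD is concerned, each $\mathcal M_\lambda$ is thus an amplitude for the production of a colour singlet.

Let $a=\alpha_{\rm s}(\mu_{\rm R})/(2\pi)$, with $\mu_{\rm R}$ a hard scale.
We denote by $\Phi_n$ the kinematics of the leptons and $n$ final-state partons, and by $f$ a flavour channel.
For $n=0$ we write $c$ instead of $f$, counting $q\bar q$ and $\bar qq$ as different channels.
The transverse momentum of the four-lepton system is $\qt$.
Any event is projected on a point $\Phi_0$ by boosting the leptons to $\qt=0$ at fixed mass and rapidity.

The renormalised squared amplitudes, summed over colours and external helicities and with a factor $a^n$ removed, are
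\begin{equation}
M^\lambda_{n,f}=M^{\lambda(0)}_{n,f}+aM^{\lambda(1)}_{n,f}+a^2M^{\lambda(2)}_{n,f}+\dots
\end{equation}
Here $M^\lambda$ may be $|\mathcal M_\lambda|^2$ or an interference between two polarisation states.
Quantities without the index $\lambda$ refer to the unpolarised process in the generator, which may be computed in the DPA or fully off shell.
As in any reweighting, its tree-level matrix elements are assumed not to vanish in the region of interest.

Let $\langle\,\cdot\,\rangle$ be the sum over the unpolarised events, normalised to their cross section, and let $\sigma^\lambda[O]$ be the fixed-order polarised prediction for an observable $O$.
We call a label $r_\lambda$ N$^k$LO accurate if
\begin{equation}\label{eq:goal}
\langle r_\lambda\,O\rangle=\sigma^\lambda[O]+\ord{a^{k+1}}
\end{equation}
for every infrared-safe (IR-safe) $O$ that does not distinguish parton flavours.
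Fiducial cuts are part of $O$, and we write $O_n=O(\Phi_n)$.

Orders are counted as usual in matched calculations~\cite{POWHEG,MiNNLO}.
Corrections suppressed by powers of the hadronic scale are dropped.
A contribution is called \emph{regular} if it is suppressed by a positive power in all unresolved limits, so that its integral converges without a Sudakov factor.
Only regular contributions may be expanded in $a$ under the integral sign.

\subsection{Infrared structure of the ratios}\label{sec:IR}

We rely on four known properties of QCD.
They hold with the same universal factors for $M$ and for every $M^\lambda$.

\begin{enumerate}
\item[(P1)] \emph{Poles}~\cite{poles}.
The IR poles of an amplitude are generated by a colour operator that depends only on the partons.
With two or three coloured partons, colour conservation turns every product $\mathbf T_i\cdot\mathbf T_j$ into a number.
Hence, for $n=0,1$,
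\begin{equation}\label{eq:Z}
M^\lambda_{n,f}=Z_{n,f}\,H^\lambda_{n,f}\,,\qquad M_{n,f}=Z_{n,f}\,H_{n,f}\,,
\end{equation}
with a common scalar $Z_{n,f}=1+\ord{a}$ and finite remainders $H$.

\item[(P2)] \emph{One unresolved parton}~\cite{FKS,POWHEG}.
For $n=0,1$, the soft and collinear limits of $M^{\lambda(0)}_{n+1}$ are equal to $M^{\lambda(0)}_{n,f}$ times a factor independent of $\lambda$.
In collinear limits with a parent gluon, this holds after averaging over the azimuth of the splitting.

\item[(P3)] \emph{All partons unresolved}~\cite{limits}.
When all final-state partons are soft or collinear to the beams, the leading-power singularities of $M^\lambda_2$ at tree level, and of $M^\lambda_1$ through one loop, factorise on $M^\lambda_{0,c}$ for a single channel $c$.
The factor is independent of $\lambda$.
No azimuthal average is needed, because the partons entering the hard process are quarks.

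\item[(P4)] \emph{Small $\qt$}~\cite{qT}.
Through order $a^2$, and up to terms that vanish for $q_0\to0$,
\begin{equation}\label{eq:qT}
\sigma^\lambda\big[O\,\theta(q_0-\qt)\big]=\sum_c\int\rd\Phi_0\;O_0\,\Sigma_c(q_0)\,H^\lambda_{0,c}\,.
\end{equation}
The function $\Sigma_c$ contains the parton densities (PDFs) and the logarithms of $q_0$, and is independent of $\lambda$.
\end{enumerate}

Our building blocks are the coefficients of the series $H^\lambda_{n,f}/H_{n,f}=\sum_l a^l\rho^{(l)}_{n,f}$.
Leaving the indices $n,f$ implicit, and suppressing the index $\lambda$ on $\rho$, they read
\begin{equation}\label{eq:rho}
\rho^{(0)}=\frac{M^{\lambda(0)}}{M^{(0)}}\,,\quad
\rho^{(1)}=\frac{H^{\lambda(1)}-\rho^{(0)}H^{(1)}}{M^{(0)}}\,,\quad
\rho^{(2)}=\frac{H^{\lambda(2)}-\rho^{(0)}H^{(2)}-\rho^{(1)}H^{(1)}}{M^{(0)}}\,.
\end{equation}
The tree-level ratio is defined for any $n$.
By Eq.~\eqref{eq:Z}, the loop ratios do not depend on the scheme in which the IR poles are removed.
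By (P3), in every leading-power limit that factorises on the channel $c$,
\begin{equation}\label{eq:rholimits}
\rho^{(0)}_{2}\to\rho^{(0)}_{0,c}\,,\qquad
\rho^{(0)}_{1}\to\rho^{(0)}_{0,c}\,,\qquad
\rho^{(1)}_{1}\to\rho^{(1)}_{0,c}\,,
\end{equation}
with power-suppressed corrections.

\subsection{Reweighting approach at NLO}\label{sec:NLO}

Consider a \POWHEG{} generator~\cite{POWHEG} whose Born process has $n=0$ or $n=1$ partons.
For $n=1$ we take, in this subsection, observables that vanish below some $\qt=q_0>0$.
Let $B_f$, $V_f$ and $R_\alpha$ be the Born, finite virtual and real contributions, including couplings and PDFs.
The index $\alpha$ runs over the singular regions whose underlying Born channel is $f$.
We use the same partition into regions for the polarised process.

We always integrate over the azimuth of the emission first.
By (P1) and (P2), the polarised NLO weight then has the form
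\begin{equation}\label{eq:Bbar}
\bar B^\lambda_f=(1+aI_f)\,B^\lambda_f+V^\lambda_f+\sum_\alpha\int\rd\Prad\,\big(R^\lambda_\alpha-aK_\alpha B^\lambda_f\big)\,,
\end{equation}
where $K_\alpha$ is the subtraction kernel and $I_f$ collects the integrated counterterms and collinear remnants.
The unpolarised $\bar B_f$ contains the same $K_\alpha$ and $I_f$.
Both therefore cancel in the combination
\begin{equation}\label{eq:key}
\bar B^\lambda_f-\rho^{(0)}_{n,f}\,\bar B_f=a\,\rho^{(1)}_{n,f}\,B_f+\sum_\alpha\int\rd\Prad\,\big(R^\lambda_\alpha-\rho^{(0)}_{n,f}R_\alpha\big)\,,
\end{equation}
whose integral converges by (P2).
We will see that the generated emissions perform this integral by themselves.

Let $W$ be any function of the event, which may also depend on the flavours and on the underlying Born configuration.
Unitarity of the emission step gives
\begin{equation}\label{eq:powheg}
\langle W\rangle=\sum_f\int\rd\Phi_n\,\bar B_f\,\mathcal P_f[W]\,,\qquad
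\mathcal P_f[W]=W_n+\sum_\alpha\int\rd\Prad\,\Delta_f(t)\,\frac{R_\alpha}{B_f}\,(W_{n+1}-W_n)\,.
\end{equation}
The Sudakov form factor $\Delta_f$ depends on the hardness $t$ of the emission but not on its azimuth.
If $R_\alpha(W_{n+1}-W_n)$ is regular after the azimuthal integration, we can thus expand $\Delta_f\bar B_f/B_f=1+\ord{a}$ and obtain
\begin{equation}\label{eq:expanded}
\langle W\rangle=\sum_f\int\rd\Phi_n\Big[\bar B_fW_n+\sum_\alpha\int\rd\Prad\,R_\alpha\,(W_{n+1}-W_n)\Big]+\ord{a^{n+2}}\,.
\end{equation}
With $W=O$ and polarised $\bar B^\lambda_f$ and $R^\lambda_\alpha$, the right-hand side is the NLO cross section $\sigma^\lambda[O]$.

We define the label
\begin{equation}\label{eq:rNLO}
\boxed{\;r^{\rm NLO}_\lambda=\rho^{(0)}_{\rm evt}+a\,\rho^{(1)}_{n,f}(\Phi_n)\;}
\end{equation}
Here $\rho^{(0)}_{\rm evt}$ is the tree-level ratio for the momenta and flavours of the Les Houches event.
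It is $\rho^{(0)}_{n+1}$ if an emission was generated and $\rho^{(0)}_{n,f}$ otherwise.
The second term is evaluated on the underlying Born configuration.
This label satisfies
\begin{equation}\label{eq:claimNLO}
\langle r^{\rm NLO}_\lambda\,O\rangle=\sigma^\lambda[O]+\ord{a^{n+2}}\,.
\end{equation}

To show it, set $W=r^{\rm NLO}_\lambda O$.
Since $R_\alpha\,\rho^{(0)}_{n+1}=R^\lambda_\alpha$,
\begin{equation}\label{eq:three}
R_\alpha(W_{n+1}-W_n)=R^\lambda_\alpha\,(O_{n+1}-O_n)+\big(R^\lambda_\alpha-\rho^{(0)}_{n,f}R_\alpha\big)O_n+a\,\rho^{(1)}_{n,f}R_\alpha\,(O_{n+1}-O_n)\,.
\end{equation}
The first and third terms are regular by IR safety, and the second by (P2).
Hence Eq.~\eqref{eq:expanded} applies, and the third term is of order $a^{n+2}$.
Moreover,
\begin{equation}
\bar B_fW_n=\big(\rho^{(0)}_{n,f}\bar B_f+a\,\rho^{(1)}_{n,f}B_f\big)\,O_n+\ord{a^{n+2}}\,.
\end{equation}
By Eq.~\eqref{eq:key}, this and the integral of the second term of Eq.~\eqref{eq:three} add up to $\bar B^\lambda_fO_n$.
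The first term of Eq.~\eqref{eq:three} completes $\sigma^\lambda[O]$, which proves Eq.~\eqref{eq:claimNLO}.\footnote{Real events generated outside $\bar B$, such as damping remnants or channels without singular regions, receive the label $\rho^{(0)}_{\rm evt}$. Adding their contribution restores Eq.~\eqref{eq:expanded}, so no result changes. The same holds in Section~\ref{sec:NNLO}.}

The one-loop ratio has entered only through $\sum_fB_f\,\rho^{(1)}_{n,f}$.
It may therefore be replaced by its $B_f$-weighted average over any group of channels.

\subsection{Reweighting approach at NNLO}\label{sec:NNLO}

A \MINNLO{} generator is a \POWHEG{} generator with $n=1$ whose weight is modified so that it can be integrated down to $\qt=0$.
We recall its form~\cite{MiNNLO}, with the flavour dependence needed for di-boson processes~\cite{MiNNLO2}.

Each one-parton channel $f$ is assigned to a Born channel $[f]$.
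The channels $q\bar q\to g$, $qg\to q$ and $g\bar q\to\bar q$ all have $[f]=q\bar q$.
For each $c$ there are a Sudakov exponent $S_c(\qt)$ and a luminosity factor $\mathcal L_c(\qt)$, such that $e^{-S_c}\mathcal L_c$ vanishes at the lower end of the $\qt$ range and
\begin{equation}\label{eq:cumulant}
e^{-S_c(q_0)}\mathcal L_c(q_0)=\Sigma_c(q_0)\,H_{0,c}+\ord{a^3}
\end{equation}
at fixed $q_0$.
Let $\hat a=\alpha_{\rm s}(\qt)/(2\pi)$ and $S_c=\hat aS^{(1)}+\dots$.
Let $\hat a\,s_c^{(1)}+\hat a^2s_c^{(2)}$ be the singular $\qt$ spectrum of channel $c$, that is, the derivative of Eq.~\eqref{eq:cumulant} expanded to second order.
The higher-order term $E_c$ is defined by
\begin{equation}\label{eq:E}
\frac{\rd}{\rd\qt}\big[e^{-S_c}\mathcal L_c\big]=e^{-S_c}\Big[\hat a\,s^{(1)}_c\big(1+\hat aS^{(1)}\big)+\hat a^2s^{(2)}_c\Big]+E_c\,.
\end{equation}
It starts at order $\hat a^3$, but it is singular, and $\int\rd\qt\,E_c=\ord{a^2}$ by the counting rule in Eq.~(2.17) of Ref.~\cite{MiNNLO}.

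Events are generated with Eq.~\eqref{eq:powheg}, with $\bar B_f$ replaced by
\begin{equation}\label{eq:BM}
\bar B^{\rm M}_f=A_f+F_f\sum_cE_c\,.
\end{equation}
The term $A_f$ is the $\bar B_f$ function built from the dressed cross section
\begin{equation}\label{eq:dressed}
\rd\hat\sigma=e^{-S_{[f]}(\qt)}\Big[\hat a\,\rd\sigma^{(1)}\big(1+\hat aS^{(1)}\big)+\hat a^2\,\rd\sigma^{(2)}\Big]\,,
\end{equation}
where $\rd\sigma^{(1)}$ and $\rd\sigma^{(2)}$ are the LO and NLO terms of the unpolarised one-jet process.
The function $F_f$ spreads $E_c$ over the one-parton phase space and over all channels.
For any function $G(\Phi_0,\qt)$ it obeys
\begin{equation}\label{eq:F}
\sum_f\int\rd\Phi_1\,F_f\,G=\int\rd\Phi_0\,\rd\qt\,G\,.
\end{equation}

To construct the label, we first average the one-loop ratio over the channels that share a Born channel,
\begin{equation}\label{eq:rhobar}
\bar\rho^{(1)}_{1,c}(\Phi_1)=\sum_{[f]=c}B_f\,\rho^{(1)}_{1,f}\Big/\sum_{[f]=c}B_f\,.
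\end{equation}
The reason for this step is explained in Appendix~\ref{app:limits}.
We then take one ratio from each loop order,
\begin{equation}\label{eq:w}
w_\lambda=\rho^{(0)}_{\rm evt}+a\,\bar\rho^{(1)}_{1,[f]}(\Phi_1)+a^2\rho^{(2)}_{0,[f]}(\Phi_0)\,,
\end{equation}
where $(\Phi_1,f)$ is the underlying Born configuration of the event and $\Phi_0$ is its projection.
The label is
\begin{equation}\label{eq:rNNLO}
\boxed{\;r^{\rm NNLO}_\lambda=\frac{A_f\,w_\lambda+F_f\sum_cE_c\,\rho^{(0)}_{0,c}(\Phi_0)}{A_f+F_f\sum_cE_c}\;}
\end{equation}
The coefficients $A_f$, $F_f$ and $E_c$ are unpolarised quantities which the generator already evaluates for each event.\footnote{Only the product $\bar B_f^{\rm M}\,r_\lambda^{\rm NNLO}$ enters below, and it is linear in $A_f$. One may therefore use the value of $A_f$ at the sampled radiation variables, as in ordinary \POWHEG{} reweighting.}
Our main result is that, for every polarisation state or interference and every IR-safe observable,
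\begin{equation}\label{eq:claimNNLO}
\langle r^{\rm NNLO}_\lambda\,O\rangle=\sigma^\lambda[O]+\ord{a^3}\,.
\end{equation}
We derive it in four steps, using the shorthand $\rho_{0,c}=\rho^{(0)}_{0,c}+a\rho^{(1)}_{0,c}+a^2\rho^{(2)}_{0,c}$.

\paragraph{Expansion of the second emission.}
Equations~\eqref{eq:powheg}, \eqref{eq:BM} and \eqref{eq:rNNLO} give exactly
\begin{equation}\label{eq:exact}
\langle r^{\rm NNLO}_\lambda O\rangle=\sum_f\int\rd\Phi_1\Big\{A_f\,\mathcal P_f[w_\lambda O]+F_f\sum_cE_c\,\rho^{(0)}_{0,c}\,\mathcal P_f[O]\Big\}\,.
\end{equation}
For $W=w_\lambda O$, the combination $R_\alpha(W_2-W_1)$ is regular.
When one parton is unresolved, this follows as in Eq.~\eqref{eq:three}, since the loop terms of $w_\lambda$ are common to $W_1$ and $W_2$.
When both are unresolved, it follows from Appendix~\ref{app:limits}.
There we show that, wherever $B_f$, $V_f$ or $R_\alpha$ has a leading-power singularity with no resolved parton, that singularity factorises on the channel $[f]$, and
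\begin{equation}\label{eq:wlimit}
w_\lambda\to\rho_{0,[f]}(\Phi_0)
\end{equation}
both on the event and on its underlying Born configuration.

In the emission term of $\mathcal P_f[W]$ we may therefore replace $A_f\Delta_f/B_f$ by $e^{-S_{[f]}}$, at a cost of order $a^3$.
The part proportional to $W_1$ then cancels the real contribution to $A_fW_1$.
This is the step from Eq.~(2.3) to Eq.~(2.6) of Ref.~\cite{MiNNLO}, which uses no other property of $W$.

In the second term of Eq.~\eqref{eq:exact}, the difference $\mathcal P_f[O]-O_0$ vanishes as a power of $\qt$.
Multiplied by $E_c$, it is a regular contribution of order $a^3$.
What remains is integrated with Eq.~\eqref{eq:F}.
Since $\int\rd\qt\,E_c=\ord{a^2}$, we may also replace $\rho^{(0)}_{0,c}$ by $\rho_{0,c}$.
We arrive at
\begin{equation}\label{eq:rep}
\langle r^{\rm NNLO}_\lambda O\rangle=\sum_c\Big[\int_c\rd\hat\sigma\;w_\lambda\,O+\int\rd\Phi_0\,\rd\qt\,E_c\,\rho_{0,c}\,O_0\Big]+\ord{a^3}\,.
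\end{equation}
The symbol $\int_c$ includes the channels with $[f]=c$ and their real regions, with $w_\lambda O$ evaluated on the kinematics of each term.

We now choose an auxiliary $q_0>0$ and apply Eq.~\eqref{eq:rep} separately to $O^>=O\,\theta(\qt-q_0)$ and $O^<=O\,\theta(q_0-\qt)$.

\paragraph{The region above $q_0$.}
Here $O^>_0=0$, and $\rd\hat\sigma$ equals the NLO one-jet cross section up to $\ord{a^3}$.
The two-loop term of $w_\lambda$ contributes at order $a^3$.
The other two terms are the label \eqref{eq:rNLO} for $n=1$, with an allowed channel average.
Equation~\eqref{eq:claimNLO} gives
\begin{equation}\label{eq:above}
\langle r^{\rm NNLO}_\lambda O^>\rangle=\sigma^\lambda[O^>]+\ord{a^3}\,.
\end{equation}

\paragraph{The region below $q_0$.}
Inside $\int_c$ we write $w_\lambda O=\rho_{0,c}\,O_0+X$.
By Eq.~\eqref{eq:wlimit} and IR safety, $X$ vanishes as a power in all leading-power limits with no resolved parton.
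Its single-unresolved singularities cancel between real and virtual terms, as in Section~\ref{sec:NLO}.
Its contribution to the $\qt$ spectrum is therefore regular.

The term $\rho_{0,c}\,O_0$ depends on $\Phi_0$ only, and multiplies the $\qt$ spectrum of $\int_c\rd\hat\sigma$.
By Appendix~\ref{app:limits}, $\int_c$ contains all leading-power singularities that factorise on the channel $c$, and no others.
The singular part of this spectrum is hence the first term on the right-hand side of Eq.~\eqref{eq:E}.
The term $E_c$ in Eq.~\eqref{eq:rep} has the same coefficient $\rho_{0,c}\,O_0$, and completes the total derivative.
Integrating up to $q_0$,
\begin{equation}\label{eq:below0}
\langle r^{\rm NNLO}_\lambda O^<\rangle=\sum_c\int\rd\Phi_0\,O_0\,\rho_{0,c}\,e^{-S_c(q_0)}\mathcal L_c(q_0)+\int_0^{q_0}\rd\qt\,(\text{regular})+\ord{a^3}\,.
\end{equation}
By Eqs.~\eqref{eq:rho} and \eqref{eq:cumulant}, $\rho_{0,c}\,e^{-S_c}\mathcal L_c=\Sigma_cH^\lambda_{0,c}+\ord{a^3}$.
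The first term is thus the right-hand side of Eq.~\eqref{eq:qT}.
The regular terms can be expanded in $a$, and their integrals vanish with $q_0$.
Therefore
\begin{equation}\label{eq:below}
\langle r^{\rm NNLO}_\lambda O^<\rangle=\sigma^\lambda[O^<]+a\,\epsilon_1(q_0)+a^2\epsilon_2(q_0)+\ord{a^3}\,,\qquad\lim_{q_0\to0}\epsilon_{1,2}(q_0)=0\,.
\end{equation}

\paragraph{Independence of $q_0$.}
The sum of Eqs.~\eqref{eq:above} and \eqref{eq:below} reads
\begin{equation}
\langle r^{\rm NNLO}_\lambda O\rangle-\sigma^\lambda[O]=a\,\epsilon_1(q_0)+a^2\epsilon_2(q_0)+\ord{a^3}\,,
\end{equation}
and holds for each fixed $q_0$.
The left-hand side does not depend on $q_0$, so neither do its expansion coefficients $\epsilon_1$ and $\epsilon_2$.
As they tend to zero, they vanish.
This proves Eq.~\eqref{eq:claimNNLO}.

\subsection{Impact of the parton shower}\label{sec:shower}

The label is computed on the Les Houches event and is kept fixed afterwards.
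The shower is unitary and is vetoed above the scale $t$.
It replaces $O_{n+1}$ by an average over showered events, which differs from $O_{n+1}$ by a term of order $a$ that vanishes as a power of $t$~\cite{POWHEG}.
This term multiplies the reweighted real contribution, which is of order $a^{n+1}$ and no more singular than $R_\alpha$.
The change is therefore regular and of order $a^{n+2}$, as for the unpolarised sample.
Equations~\eqref{eq:claimNLO} and \eqref{eq:claimNNLO} hold after showering.

\subsection{Closure tests}\label{sec:closure}

An implementation can be compared with the fixed-order NNLO results of Ref.~\cite{polNNLO}.
It can also be checked without any polarised simulation, in three ways.

First, the poles must cancel in $M^\lambda/M$ at each phase-space point, and the limits in Eq.~\eqref{eq:rholimits} must hold.

Second, the labels are linear in $M^\lambda$.
If $\lambda$ runs over the polarisation states, their interferences and, for an off-shell sample, the non-resonant remainder, then $\sum_\lambda M^\lambda=M$.
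The tree-level ratios sum to one and the loop ratios to zero, so that
\begin{equation}
\sum_\lambda r^{\rm NLO}_\lambda=\sum_\lambda r^{\rm NNLO}_\lambda=1
\end{equation}
on every event.

Third, one can use the angular projection of Ref.~\cite{BMP}.
Suppose that no lepton cuts are applied and that the on-shell projection preserves the decay angles.
The interferences then integrate to zero over the decay azimuths.
The mean of $\cos^2\theta^*$ is $1/5$ for a longitudinal boson and $2/5$ for a transverse one, so $2-5\cos^2\theta^*$ projects on the longitudinal state.
Let $g$ be an IR-safe function of the boson and jet momenta, and let the index DPA denote the unpolarised DPA numerator.
Applying Eq.~\eqref{eq:claimNNLO} to both sides, we find
\begin{equation}
\big\langle r^{\rm NNLO}_{\rm LL}\,g\big\rangle=\big\langle r^{\rm NNLO}_{\rm DPA}\,(2-5\cos^2\theta^*_1)(2-5\cos^2\theta^*_2)\,g\big\rangle+\ord{a^3}\,.
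\end{equation}

\section{Regression approach}\label{sec:ml}

The labels depend on flavours and on momenta that cannot be measured.
As in Refs.~\cite{Grossi,CLPPR,BH}, a tagger is obtained by regressing them on visible features $x$, for example the four lepton momenta.
We use the loss
\begin{equation}\label{eq:loss}
L[h]=\big\langle h(x)^2-2\,r_\lambda\,h(x)\big\rangle\,,
\end{equation}
which differs from the weighted mean squared error by a term independent of the model $h$.
The following argument is standard~\cite{Brehmer,BH}.
It allows for negative event weights, provided that the unpolarised distribution of $x$ is positive.

Define
\begin{equation}
\tilde r_\lambda(x')=\frac{\langle r_\lambda\,\delta(x-x')\rangle}{\langle\delta(x-x')\rangle}\,.
\end{equation}
Then $\langle\tilde r_\lambda O\rangle=\langle r_\lambda O\rangle$ for any function $O(x)$.
It follows that $L[h]-L[\tilde r_\lambda]=\langle(h-\tilde r_\lambda)^2\rangle$, so $\tilde r_\lambda$ minimises the loss.
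For the label \eqref{eq:rNNLO} and an IR-safe $O(x)$, the Cauchy--Schwarz inequality and Eq.~\eqref{eq:claimNNLO} give
\begin{equation}\label{eq:bound}
\big|\langle h\,O\rangle-\sigma^\lambda[O]\big|\le\sqrt{\langle O^2\rangle\,\big(L[h]-L[\tilde r_\lambda]\big)}+\ord{a^3}\,.
\end{equation}

The first term is the training error, and the second is the perturbative error.
A perfectly trained model reproduces the error of its label, so the second term cannot be reduced by a better architecture.
The bound holds for any model, including the four of Ref.~\cite{CLPPR}.
Since interferences are covered, it also applies to every component of the optimal observable of Ref.~\cite{BH}.

\section{Results}\label{sec:results}

We now compare the new labels with the earlier ones, whose errors follow from Eq.~\eqref{eq:expanded}.
For the label $\bar B^\lambda_f/\bar B_f$ of Ref.~\cite{CLPPR},
\begin{equation}\label{eq:errB}
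\Big\langle\frac{\bar B^\lambda_f}{\bar B_f}\,O\Big\rangle-\sigma^\lambda[O]=-\sum_{f,\alpha}\int\rd\Phi_n\,\rd\Prad\,\big(R^\lambda_\alpha-\rho^{(0)}_{n,f}R_\alpha\big)(O_{n+1}-O_n)+\ord{a^{n+2}}\,.
\end{equation}
For $n=0$ this is of order $a$.
It vanishes for functions of the underlying Born kinematics, but in general not for lepton spectra or fiducial cuts, because the leptons recoil against the emission.
The case $n=1$ shows that the ratio of $\bar B$ functions would not give NNLO accuracy in \MINNLO{} either.

The tree-level label, which is the \POWHEG{} analogue of the one in Ref.~\cite{Sherpa}, has for $n=0$ the error
\begin{equation}\label{eq:errT}
\big\langle\rho^{(0)}_{\rm evt}\,O\big\rangle-\sigma^\lambda[O]=-a\sum_c\int\rd\Phi_0\,B_c\,\rho^{(1)}_{0,c}\,O_0+\ord{a^2}\,.
\end{equation}
It affects inclusive observables as well.
The comparison is summarised in Table~\ref{tab:orders}.

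\begin{table}[t]
\centering
\begin{tabular}{llc}
\toprule
label & unpolarised sample & error for a generic observable\\
\midrule
tree-level ratio~\cite{Sherpa,BH} & NLO+PS & $\ord{\alpha_{\rm s}}$\\
ratio of $\bar B$ functions~\cite{CLPPR} & NLO+PS & $\ord{\alpha_{\rm s}}$\\
Eq.~\eqref{eq:rNLO} & NLO+PS & $\ord{\alpha_{\rm s}^2}$\\
Eq.~\eqref{eq:rNNLO} & NNLO+PS & $\ord{\alpha_{\rm s}^3}$\\
\bottomrule
\end{tabular}
\caption{Order of the difference between reweighted and fixed-order polarised predictions, relative to the LO cross section.}\label{tab:orders}
\end{table}

A simple example shows that Eq.~\eqref{eq:errB} does not vanish.
Take a single boson of mass $Q$, polarised longitudinally along the Collins--Soper axis.
Helicity conservation gives $B^{\rm L}=V^{\rm L}=0$ for $n=0$, and thus $\bar B^{\rm L}/\bar B=\ord{a}$.
At fixed $\qt>0$, the $\bar B$ label then predicts a longitudinal fraction that vanishes at lowest order.
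The true fraction in the annihilation channel is~\cite{Collins}
\begin{equation}
f_{\rm L}=\frac{A_0}{2}=\frac{\qt^2}{2\,(Q^2+\qt^2)}\,.
\end{equation}
The label \eqref{eq:rNLO} reduces here to $R^{\rm L}/R$ and reproduces it.

The separate treatment of $E_c$ in Eq.~\eqref{eq:rNNLO} cannot be omitted in general.
The function $F_f$ moves the term $E_c$ of one Born channel into events of other channels.
This is harmless for unpolarised observables.
With the label $w_\lambda$ alone, however, $E_c$ would be multiplied by the Born ratio of the wrong channel.
Since $E_c$ integrates to order $a^2$, NNLO accuracy would be lost when $\rho^{(0)}_{0,c}$ depends on $c$.

The method has the following limits.
\begin{itemize}
\item The results concern perturbative orders. We have not evaluated the labels numerically, and we do not know how much of the $7\%$ mismatch of Ref.~\cite{CLPPR} is due to the leading term of Eq.~\eqref{eq:errB}.
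\item Like the earlier labels, ours are not confined to $[0,1]$.
\item Equation~\eqref{eq:claimNNLO} makes no statement on logarithmic accuracy at small $\qt$.
\item Properties (P1) and (P2) require at most three coloured partons in the loop amplitudes. The derivation therefore does not extend as it stands to N$^3$LO or to hadronic decays. NLO EW corrections are not included.
\end{itemize}

\section{Conclusions}\label{sec:conclusion}

A polarisation fraction is extracted from data with the help of theory, and in the amplitude-assisted approach the polarised theory input is the label of the training events.
The labels available for matched simulations missed either the virtual or the resolved real part of the NLO correction.

We have shown that both parts are recovered by adding a finite one-loop ratio to the tree-level ratio of the event, and that this pattern continues to the next order.
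One ratio per loop order, together with a channel-by-channel weight for the higher-order term of the generator, turns unpolarised \MINNLO{} events into polarised predictions with NNLO+PS accuracy.
The result holds for all polarisation states and interferences, for all IR-safe observables, and for DPA as well as off-shell samples.
A regression on these labels has the same accuracy, up to its training error.

The unpolarised generators exist~\cite{MiNNLOVV}, and the required amplitudes, including the two-loop ones~\cite{twoloop}, are those of the fixed-order calculations~\cite{polNNLO}.
What remains is to implement the labels and to measure their numerical impact.

\appendix

\section{Limits with no resolved parton}\label{app:limits}

Here we prove the statement made at Eq.~\eqref{eq:wlimit}.
All limits below hold with corrections suppressed by a positive power, up to logarithms.

\paragraph{One parton at tree level.}
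In the channel $q\bar q\to g$, the limit $\qt\to0$ forces the gluon to be soft or collinear to a beam, and Eq.~\eqref{eq:rholimits} applies with $c=[f]$.
In the channel $qg\to q$, and likewise in its conjugates, there are three possibilities.
\begin{enumerate}
\item[(i)] The final quark is collinear to the gluon. This is a leading-power limit with $c=[f]$, and Eq.~\eqref{eq:rholimits} applies.
\item[(ii)] The final quark is soft.
\item[(iii)] The final quark is energetic and collinear to the incoming quark. There is no tree-level singularity, because two gluons do not produce the leptons at tree level.
\end{enumerate}
Case (ii) is power suppressed in $B_f$, but it is needed below.
Let $k$ be the momentum of the soft quark, and let $p$ and $\varepsilon$ be the momentum and polarisation of the gluon.
The only singular diagrams are those in which the gluon attaches to the final quark.
For $k\to0$ the numerator of the adjacent propagator is proportional to $p_\mu\gamma^\mu=\sum_hv_h(p)\bar v_h(p)$.
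The amplitude for a quark line of helicity $h$ thus becomes the Born amplitude times $\bar u_h(k)\,\varepsilon_\mu\gamma^\mu v_h(p)/(2p\cdot k)$.
The square of this factor, summed over $\varepsilon$, is $1/(p\cdot k)$ for either $h$.
Hence $\rho^{(0)}_{1,f}\to\rho^{(0)}_{0,[f]}$ in case (ii) as well.

\paragraph{One parton at one loop.}
From Eq.~\eqref{eq:rhobar},
\begin{equation}
\bar\rho^{(1)}_{1,c}-\rho^{(1)}_{0,c}=\sum_{[f]=c}B_f\big(\rho^{(1)}_{1,f}-\rho^{(1)}_{0,c}\big)\Big/\sum_{[f]=c}B_f\,.
\end{equation}
The denominator contains the gluon-emission channel, which grows as $1/\qt^2$ in whichever way the limit $\qt\to0$ is taken.
If a term of the numerator is in a leading-power limit, its bracket vanishes by Eq.~\eqref{eq:rholimits}.
Otherwise it is in case (ii) or (iii).
Then both $B_f$ and $aB_f\rho^{(1)}_{1,f}=V^\lambda_f-\rho^{(0)}_{1,f}V_f$ are less singular than the denominator by a power.
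In particular, the loop-induced collinear singularity of case (iii) interferes with a finite tree amplitude and grows only as $1/\qt$.
We conclude that
\begin{equation}\label{eq:looplimit}
\bar\rho^{(1)}_{1,c}\to\rho^{(1)}_{0,c}\qquad\text{whenever }\qt\to0\,.
\end{equation}
This is the purpose of the channel average.
Without it we would need the one-loop ratio in the soft-quark limit, which is not covered by (P3).

\paragraph{Two partons.}
In a leading-power limit, each parton is either soft or collinear to one of the beams.
The soft partons carry no net flavour: they are gluons or a quark--antiquark pair.
The channel $c$ on which the limit factorises is found by merging the collinear partons with their beams.

The real contribution is partitioned with the functions $d_\alpha^{-1}/\sum_\beta d_\beta^{-1}$~\cite{FKS,POWHEG}.
The distance $d_\alpha$ vanishes only if the two partons merged in region $\alpha$ are collinear or one of them is soft.
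For a gluon emitted from the initial state the two beams may be treated together, while a region that changes an incoming flavour refers to one beam.
Every double-unresolved splitting contains a single-unresolved one, so at least one $d_\beta$ tends to zero.
A region is therefore power suppressed unless $d_\alpha\to0$.

If $d_\alpha\to0$, the mapping to $\Phi_1$ leaves the leptons unchanged in the limit, and one of two cases occurs.
\begin{enumerate}
\item[(a)] The region removes a soft or beam-collinear gluon, merges two collinear partons, or merges the soft quark pair into a gluon.
None of these operations changes the net flavour along either beam or in the soft sector.
The configuration $(\Phi_1,f)$ is then in a leading-power limit that factorises on $c$, and $[f]=c$.
\item[(b)] The region merges one member of a soft quark pair with an incoming parton, which becomes a gluon.
The incoming partons of the real event are those of $c$, and one of them is unchanged.
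It fixes $[f]=c$.
The remaining parton is a soft quark, so $(\Phi_1,f)$ is in case (ii).
\end{enumerate}
In both cases $[f]=c$, case (iii) does not arise, and $\rho^{(0)}_{1,f}\to\rho^{(0)}_{0,c}$.
Furthermore, $\rho^{(0)}_2\to\rho^{(0)}_{0,c}$ by Eq.~\eqref{eq:rholimits}.

The tree-level term of Eq.~\eqref{eq:w} thus tends to $\rho^{(0)}_{0,[f]}$ both on the event and on its underlying Born configuration.
The one-loop term tends to $a\rho^{(1)}_{0,[f]}$ by Eq.~\eqref{eq:looplimit}, and the two-loop term is already a function of $\Phi_0$ and $[f]$.
This proves Eq.~\eqref{eq:wlimit}.

\end{document}
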